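\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{The splitting lemma for bi-Lipschitz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Lmod}{\mathrm{Lmod}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\setlength{\parindent}{0pt}
\parskip .2cm

\begin{abstract}
We prove that the residual part in Thom's splitting lemma is unique up to bi-Lipschitz equivalence: if $f(x)+Q(z)$ and $g(x)+Q(z)$ are bi-Lipschitz right equivalent, with $Q$ a nondegenerate quadratic form, then so are $f$ and $g$. This holds in every dimension, also for non-isolated singularities, and answers a question of Nguyen, Ruas and Trivedi. We further show that the outer metric of a complex hypersurface of multiplicity two determines the bi-Lipschitz contact class of its residual part. For isolated singularities this invariant is complete. Consequently, the outer, ambient and contact bi-Lipschitz classifications of isolated double points coincide.
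\end{abstract}

\maketitle

\section{Introduction}

The classification of critical points begins with Thom's splitting lemma. In suitable coordinates, a singular holomorphic function germ has the form
$$f(x)+Q(z),\qquad Q(z)=z_1^2+\dots+z_m^2,$$
where the \emph{residual part} $f$ has order at least $3$ and is unique up to analytic equivalence. Uniqueness is what allows one to disregard the squares. It fails for the topological type. Indeed, Du Bois and Michel \cite{DM} found topologically distinct plane curves with isomorphic Seifert forms, and by Durfee's theorem \cite{Du} these acquire the same embedded topological type once two squares are added.

Bi-Lipschitz equivalence lies between analytic and topological equivalence. Henry and Parusi\'nski \cite{HP} showed that it has moduli for functions, and finer invariants were found in \cite{PT,MPT,Ng}. All these invariants concern functions of two variables. Nguyen, Ruas and Trivedi classified the Lipschitz simple germs \cite{NRT1} and the Lipschitz unimodal germs of corank $2$ with nonzero $4$-jet \cite{NRT2}. For lack of a uniqueness theorem, they had to establish the moduli of $J_{10}$ and $J_{3,0}$ again in the presence of squares. They proved that the order of the residual part and the bi-Lipschitz class of its initial form are invariants \cite[Theorem 5.1]{NRT1}, and they asked whether the same is true of the bi-Lipschitz class of the whole residual part \cite[Question 7.3]{NRT2}.

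Our first main result (Theorem \ref{thm_A} and Corollary \ref{cor_A}) is that the answer is yes:
$$f+Q\sim_{\Lip}g+Q\quad\Longleftrightarrow\quad f\sim_{\Lip}g.$$
There is no restriction on the dimension or on the critical locus. Uniqueness of the residual part also holds for right-left equivalence and for real germs of class $C^2$. Thus every bi-Lipschitz invariant of plane germs is an invariant of germs of corank $2$, and Lipschitz modality is unchanged by adding squares.

Our second main result (Theorem \ref{thm_B}) starts from much less information, namely the hypersurface $\{f+Q=0\}$ as a metric space. We show that it determines $|f|$ up to a bounded factor and a bi-Lipschitz change of coordinates. In other words, it determines the bi-Lipschitz contact class of $f$. The converse holds for all $f$ when $m=1$, and for all $m$ when the singularity is isolated. In the latter case we obtain an ambient homeomorphism, so \emph{the outer Lipschitz geometry of an isolated hypersurface double point determines its ambient Lipschitz geometry, in every dimension}.

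For $m=1$ the function $f$ is the discriminant of a double cover. The closest earlier result is then the theorem of Neumann and Pichon \cite{NP1} that the outer geometry of a normal complex surface determines the topology of its generic discriminant curve. They also showed \cite{NP2} that for hypersurfaces of higher multiplicity the outer geometry need not determine even the embedded topological type.

An equivalence between $f+Q$ and $g+Q$ moves the subspace $\{z=0\}$ only slightly. Projecting back gives a map $\psi$ which almost transforms $f$ into $g$. The difficulty is that $\psi$ need not be injective, and we have no control of it below the scale of the error. We proceed as follows.

\textbf{Step 1.} We extend bi-Lipschitz embeddings close to the identity, with uniform constants, while preserving either a linear projection or its kernel. This is done in Section \ref{sec3}. The method is Sullivan's hyperbolic version \cite{Su} of the torus trick of Edwards and Kirby \cite{EK}.

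\textbf{Step 2.} We show in Section \ref{sec4} that an approximate equivalence can be straightened to a true one if this can be done separately on each ball of a Whitney-type cover. The gluing scheme is modelled on that of Tukia and V\"ais\"al\"a \cite{TV2}.

\textbf{Step 3.} Since the Hessian of $f$ vanishes at the origin, there are scales much larger than the error of $\psi$ on which $f$ is still almost affine. A compactness argument at these scales gives the local straightenings. This proves the splitting lemma in Section \ref{sec5}.

\textbf{Step 4.} In Section \ref{sec6} we recover the size of the gradient from the outer metric of a double point, which allows us to repeat Step 3. We prove the converse by an explicit construction.

Section \ref{sec7} contains some open questions.

Throughout, $\K$ is $\R$ or $\C$, and $B(x,r)$ is the open ball of radius $r$ centered at $x$. For nonnegative functions, $a\lesssim b$ means that $a\le Cb$ for a constant $C$, and $a\asymp b$ means that $a\lesssim b\lesssim a$. Estimates for germs are meant near the origin, and $o(1)$ denotes a quantity tending to zero there. Estimates on derivatives of locally Lipschitz maps hold almost everywhere.

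\section{Definitions and preliminary results}\label{sec2}

Let $\m_n$ be the maximal ideal of the ring of holomorphic germs at $0\in\C^n$, and let $V(f)$ be the zero set of $f$. Two function germs $f,g$ on $(\K^n,0)$ are \emph{bi-Lipschitz right equivalent}, written $f\sim_{\Lip}g$, if $g\circ\varphi=f$ for a germ of bi-Lipschitz homeomorphism $\varphi$ of $(\K^n,0)$. They are \emph{bi-Lipschitz contact equivalent} if $|g\circ\varphi|\asymp|f|$ for such a $\varphi$ (see \cite{BFG}). Two set germs are \emph{outer bi-Lipschitz equivalent} if they are bi-Lipschitz homeomorphic for the Euclidean distance. They are \emph{ambient bi-Lipschitz equivalent} if a bi-Lipschitz germ of the ambient space maps one onto the other.

Let $f\in\m_n^2$ have finite Milnor number $\mu(f)$, and let $k>\mu(f)$. Following \cite{NRT2}, the \emph{Lipschitz modality} $\Lmod(f)$ is $\lfloor d/2\rfloor$, where $d$ is the largest dimension at $j^kf$ of a semialgebraic set of $k$-jets, no two of which are bi-Lipschitz right equivalent.

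We often use the following consequence of invariance of domain: the image of an $L$-bi-Lipschitz embedding $h\colon B(x,r)\to\R^N$, where $x\in\R^N$, contains $B(h(x),r/L)$. The two main results that we quote are these.

\begin{thm}[Sullivan \cite{Su}; see also \cite{TV1}]\label{thm_Sullivan}
For every $l\ge1$ there is a closed hyperbolic $l$-manifold (a circle if $l=1$) in which the complement of a point admits a smooth immersion into $\R^l$.
\end{thm}

\begin{thm}[Fernandes--Sampaio \cite{FS}]\label{thm_FS}
A complex algebraic subset of $\C^N$ which is bi-Lipschitz homeomorphic, for the Euclidean distance, to a Euclidean space is an affine subspace.
\end{thm}

Put $\delta_f=\|\nabla f\|$. For $0\ne f\in\m_n^3$ we also put
$$\rho_f=(\delta_f^2+4|f|)^{1/2},\qquad \omega_f=\frac{|f|}{\max(|f|^{1/2},\delta_f)},\qquad d_f=\dist(\cdot,V(f)),$$
with $\omega_f=0$ on $V(f)$.

\begin{lem}\label{lem_scales}
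Let $0\neq f\in\m_n^3$ and $C>0$. Near the origin:
\begin{enumerate}[(a)]
\item if $\|x-x'\|\le C\rho_f(x)$, then $\rho_f(x')\asymp\rho_f(x)$;
\item $\omega_f$ is $2$-Lipschitz, and $\omega_f\asymp\min(|f|^{1/2},d_f)\asymp\min(\rho_f,d_f)$;
\item $|f|\asymp\rho_f\min(\rho_f,d_f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Hessian of $f$ is $o(1)$. Taylor's formula at $x$ gives $\rho_f(x')\lesssim\rho_f(x)$. At $x'$ it gives $\rho_f(x)^2\lesssim\rho_f(x')^2+\rho_f(x')\rho_f(x)+o(1)\rho_f(x)^2$, which implies the reverse inequality.

(b) Where $\delta_f\le|f|^{1/2}$, we have $\omega_f=|f|^{1/2}\asymp\rho_f$ and $\|\nabla\omega_f\|\le1/2$. Elsewhere $\omega_f=|f|/\delta_f$ and $\|\nabla\omega_f\|\le1+o(1)$. As $\omega_f$ is continuous, it is $2$-Lipschitz, and so $\omega_f\le\min(|f|^{1/2},2d_f)$. It remains to show that $d_f(x)\le2\omega_f(x)$ when $\delta_f(x)>|f(x)|^{1/2}>0$. Consider the complex disc of radius $2\omega_f(x)$ centered at $x$ and orthogonal to $\ker df(x)$. On this disc $f$ differs from its affine part at $x$ by $o(1)|f(x)|$. The affine part has a zero in the disc and has modulus at least $|f(x)|$ on its boundary. By Rouch\'e's theorem, $f$ has a zero in the disc.

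(c) This follows from (b) and $|f|\asymp\rho_f\omega_f$.
\end{proof}

\section{Extension of embeddings close to the identity}\label{sec3}

A map $h$ \emph{respects} a set $E$ if $h(p)\in E$ is equivalent to $p\in E$. Write the points of $\R^N$ as $(t,y)\in\R^k\times\R^{N-k}$. We fix one of the following two meanings of the word \emph{admissible}:
\begin{itemize}
\item[(F)] $h$ preserves the coordinate $t$;
\item[(P)] $h$ respects the subspace $P=\{t=0\}$.
\end{itemize}
Both are invariant under conjugation by dilations. In this section we prove the following.

\begin{thm}\label{thm_extension}
For all $N$ and $L$ there are $\ve_0>0$ and $L'$ with the following property. Let $A\subset\R^N$, and let $h$ be an admissible $L$-bi-Lipschitz embedding of the open $1$-neighborhood of $A$ into $\R^N$, with $\|h-\id\|\le\ve\le\ve_0$. Then $h|_A$ extends to an admissible $L'$-bi-Lipschitz homeomorphism $H$ of $\R^N$ with $\|H-\id\|\le L'\ve$.
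\end{thm}

This is a variant of Sullivan's deformation theorem \cite{Su}. Quantitative versions are in \cite{TV1}, and versions respecting subspaces are in \cite{SS,Lu}. We claim no novelty for the method. We give the proof because case (F) requires Lipschitz dependence on parameters with uniform constants.

An \emph{$(L,\ve)$-family} on an open subset $U$ of a Riemannian manifold $W$ is a family of $L$-bi-Lipschitz embeddings $h_t\colon U\to W$, indexed by a metric space, such that
$$d(h_t(p),p)\le\ve,\qquad d(h_t(p),h_{t'}(p))\le L\,d(t,t').$$
Each construction below starts from an $(L,\ve)$-family with $\ve\le\ve_0$ and yields an $(L',L'\ve)$-family. Here $\ve_0$ and $L'$ depend only on $L$ and on fixed auxiliary choices. We abbreviate this by calling the families \emph{small}, and we usually omit $t$. Three rules will be used.
\begin{itemize}
\item By degree theory, the image of a small map covers its domain except for a margin of width $O(\ve)$. Inverses and composites of small families are therefore defined and small, once a fixed margin is removed. For the inverse, note that $d(h_t^{-1}(q),h_{t'}^{-1}(q))\le L^2d(t,t')$.
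\item Conjugation by a fixed diffeomorphism preserves smallness on compact sets.
\item Smallness can be checked on balls of a fixed radius, because a map with displacement at most $\ve$ distorts distances larger than $4\ve$ by a factor at most $2$.
\end{itemize}

The first lemma is a canonical Schoenflies theorem, proved by the classical wrapping trick.

\begin{lem}\label{lem_filling}
Let $h$ be a small family on the shell $\{e^{-6}<\|p\|<e^6\}\subset\R^d$. There is a small family $\bar h$ on $B(0,e^6)$ which equals $h$ for $\|p\|\ge1$. If $h_t$ is the identity, or respects a linear subspace, then the same holds for $\bar h_t$.
\end{lem}

\begin{proof}
Identify $\R^d\setminus\{0\}$ with $S^{d-1}\times\R$, using $s=\log\|p\|$, and let diffeomorphisms of $\R$ act on the second factor. Let $\tau(s)=s+7$. Fix a diffeomorphism $\alpha$ equal to $\id$ on $[-1,1]$ and to $\tau$ on $[2,4]$. Fix a diffeomorphism $\beta$ supported in $[2,12]$ with $\beta(s)=s-3$ on $[9,11]$.

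The map $h'=\tau h\tau^{-1}$ is defined for $1<s<13$, and $\gamma=h'\beta h'^{-1}$ extends by the identity to the whole cylinder. The family $\gamma\beta^{-1}$ is small. Hence so is
$$h^\sharp=(\gamma\beta^{-1})\circ(\beta\alpha)h(\beta\alpha)^{-1}=\gamma\,\alpha h\alpha^{-1}\beta^{-1},\qquad -\tfrac12<s<\tfrac{15}2 .$$
For $|s|<1/2$ we have $h^\sharp=h$. For $|s-7|<1/2$ we have $h^\sharp=\gamma h'\beta^{-1}=h'$. Thus $h^\sharp$ extends to a small family on the cylinder which commutes with $\tau$.

Let $\bar h$ be $h^\sharp$ for $s\le0$ and $h$ for $s\ge0$, and let it fix the origin. Its Euclidean displacement at $p$ is $O(\ve\|p\|)$, and its Lipschitz constant in $t$ is $O(\|p\|)$. The bi-Lipschitz estimate for two points $p,q$ follows from the displacement bound if $\|q\|\le\|p\|/2$. If $\|p\|/2\le\|q\|\le\|p\|$, it follows from the estimate on the cylinder. The last assertion is clear from the formula for $h^\sharp$.
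\end{proof}

Let $B^l$ be the open unit ball of $\R^l$.

\begin{lem}\label{lem_handle}
Fix $K\ge1$. Let $h$ be a small family on $\R^j\times B^l\subset\R^j\times\R^l$ such that $h(v,w)=(v,w)$ for $\|v\|\ge K$. There is a small family $H$ of homeomorphisms of $\R^j\times\R^l$ which is the identity outside $K'B^j\times B^l$ and equals $h$ on $\R^j\times cB^l$. Here $K'$ and $c>0$ depend only on $K$ and $l$. If $h_t$ is the identity, or respects $E\times\R^l$ for a linear subspace $E\subset\R^j$, then the same holds for $H_t$.
\end{lem}

\begin{proof}
For $l=0$ take $H=h$. Otherwise let $\iota\colon M\setminus\{o\}\to\R^l$ be an immersion as in Theorem \ref{thm_Sullivan}. Give $B^l$ the Poincar\'e metric, and let $\Pi\colon B^l\to M$ be a locally isometric covering with $\Pi(0)\ne o$. After composing $\iota$ with a suitable diffeomorphism $\R^l\to B^l$, we may assume that $\iota$ takes values in $B^l$ and that $\iota\Pi=\id$ near $0$. Fix a chart $\R^l\to M$ centered at $o$ whose image misses a neighborhood of $\Pi(0)$. Let $D$ be the closed unit ball of this chart.

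On $M\setminus D$ the immersion has local inverses on balls of a fixed radius. Using them, $(\id\times\iota)^{-1}h(\id\times\iota)$ is a well-defined small family on $\R^j\times(M\setminus D)$. Extend it by the identity where $\|v\|>K$. It is now defined outside a compact subset of the ball of radius $2K$ in the chart $\R^j\times\R^l$. Apply Lemma \ref{lem_filling} in this chart, rescaled by $2Ke^6$. We obtain a small family on all of $\R^j\times M$, equal to the identity for $\|v\|\ge K':=2Ke^6$. Its members have open and closed images, so they are homeomorphisms. Their lifts nearest to the identity form a small family $\tilde h$ of homeomorphisms of $\R^j\times B^l$, for the product of the Euclidean and Poincar\'e metrics.

Put $\theta(w)=\min(1,2(1-\|w\|))$ and $J(v,w)=(\theta(w)v,w)$. Regard $J$ as a map from the product metric to the Euclidean metric. On $\{\|v\|\le K'+1\}$ it multiplies the lengths of tangent vectors by factors comparable to $\theta(w)$. Moreover, $\theta$ changes by a bounded factor over bounded hyperbolic distances. Hence $H=J\tilde hJ^{-1}$ and its inverse are locally Lipschitz on $\R^j\times B^l$ for the Euclidean metric, with a uniform constant. Their displacement is $O(\ve\theta)$, and their Lipschitz constant in $t$ is $O(\theta)$. They therefore extend continuously by the identity to $\R^j\times\R^l$, and integration along segments shows that $H$ is small.

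Near $w=0$ both $J$ and $\iota\Pi$ are the identity, so $H=h$ on a fixed set $\R^j\times cB^l$. Each step preserves the two properties in the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_extension}]
Take a cubical grid of mesh $1/(4N)$ with the origin at the center of a cube. Let $\mathcal C$ be the complex formed by the closed cubes meeting $A$ and their faces. In this proof neighborhoods are taken in the maximum norm.

Suppose that $h$ is the identity on the $c$-neighborhood of the $(i-1)$-skeleton of $\mathcal C$, where $0<c\le1/(16N)$ depends only on $N$. For $i=0$ this is vacuous. We construct a small admissible homeomorphism $H_i$ of $\R^N$ such that $H_i^{-1}h$ has the same property for the $i$-skeleton, with a smaller $c$. Replacing $h$ by $H_i^{-1}h$ at each stage, we then obtain $H=H_0H_1\cdots H_N$.

For an $i$-face $\sigma$, let $\sigma^-$ be the set of its points at distance greater than $c/4$ from $\partial\sigma$. Let $W_\sigma$ be the product of $\sigma^-$ with the normal cube $(-c/4,c/4)^{N-i}$. These boxes are pairwise disjoint and miss the closed $c/4$-neighborhood of the $(i-1)$-skeleton. It suffices to find, for each $\sigma$, a small admissible homeomorphism which has compact support in $W_\sigma$ and equals $h$ on $\sigma^-\times(-c',c')^{N-i}$, for a fixed $c'>0$.

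Identify $\sigma^-$ with $\R^i$ by a fixed odd diffeomorphism in each coordinate, with the origin at the center of $\sigma$. Dilate the normal cube to $(-2,2)^{N-i}$. In these coordinates $h$ is small, and it is the identity when the $\R^i$-coordinate lies outside a fixed compact set.

\textbf{Case (P).} Apply Lemma \ref{lem_handle} without parameters. By the position of the grid, either $W_\sigma$ misses $P$, or all the $t$-directions are tangent to $\sigma$ and $P$ has the form $E\times\R^{N-i}$. In both cases the result is admissible.

\textbf{Case (F).} Write $W_\sigma=T\times W'$ according to the coordinates $(t,y)$, and apply Lemma \ref{lem_handle} to the family $(h_t)_{t\in T}$ on $W'$. The resulting $H_t$ is the identity when the tangential part of $t$ lies outside a fixed compact set, because $h_t$ is. To cut off in the normal part $t''$ of $t$, put
$$H_t^s(y)=sH_t(y/s)\quad(0<s\le1),\qquad H_t^0=\id .$$
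Since $H_t-\id$ is uniformly Lipschitz and supported in a fixed ball, this is a small family in the parameter $(t,s)$. Take a fixed Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ near $0$ and supported in the unit ball. Then $(t,y)\mapsto(t,H_t^{\chi(t'')}(y))$ has the required properties.
\end{proof}

\section{Straightening of approximate equivalences}\label{sec4}

Let $\pi$ and $\pi'$ be maps from a neighborhood of $0\in\R^N$ to some set. Call a map $\varphi$ \emph{compatible} if $\pi'\circ\varphi=\pi$ on its domain. Let $r\ge0$ be a $1$-Lipschitz function near $0$ with $r(0)=0$. Put $Z=\{r=0\}$ and $B_a=B(a,r(a)/20)$, and write $sB_a$ for the concentric ball with $s$ times the radius.

\begin{thm}\label{thm_straightening}
For all $N$ and $L$ there are $\eta>0$ and $L'$ with the following property. Let $\psi\colon(\R^N,0)\to(\R^N,0)$ be a map, possibly discontinuous, which is compatible on $Z$. Suppose that the following hold near $0$.
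\begin{enumerate}[(i)]
\item For all $x,y$,
$$L^{-1}\|x-y\|-\eta(r(x)+r(y))\le\|\psi(x)-\psi(y)\|\le L\|x-y\|+\eta(r(x)+r(y)).$$
\item For each $a\notin Z$ there is an $L$-bi-Lipschitz embedding $\kappa_a\colon5B_a\to\R^N$ such that a map $h$ between subsets of $5B_a$ satisfies $\pi h=\pi$ if and only if $\kappa_ah\kappa_a^{-1}$ is admissible.
\item For each $a\notin Z$ there is a compatible $L$-bi-Lipschitz embedding $\phi_a\colon5B_a\to\R^N$ with $\|\phi_a-\psi\|\le\eta r(a)$.
\end{enumerate}
Then there is a compatible germ of $L'$-bi-Lipschitz homeomorphism $\varphi$ of $(\R^N,0)$ with $\|\varphi-\psi\|\le r$.
\end{thm}

\begin{proof}
Let $U$ be a small ball centered at $0$. Choose a maximal set $\mathcal A\subset U\setminus Z$ for which the balls $\frac13B_a$ are disjoint. Since $r$ is $1$-Lipschitz, the balls $B_a$ cover $U\setminus Z$, and $3/5\le r(a)/r(b)\le5/3$ whenever $5B_a$ meets $5B_b$. By comparing volumes, each $5B_a$ meets fewer than $\nu=\nu(N)$ of the others. We can therefore partition $\mathcal A$ into sets $\mathcal A_1,\dots,\mathcal A_\nu$, in each of which the balls $5B_a$ are disjoint. Put
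$$\Omega_i=\bigcup_{a\in\mathcal A_1\cup\dots\cup\mathcal A_i}(2-i/\nu)B_a .$$

We construct by induction compatible $L_i$-bi-Lipschitz embeddings $\varphi_i$ of $\Omega_i$ with $\|\varphi_i-\psi\|\le L_i\eta r$. The constants $L_i$, and those implied below, depend only on $N$ and $L$. In particular they do not depend on $\eta$, on which we impose finitely many smallness conditions. The induction starts with $\Omega_0=\emptyset$.

Given $\varphi_{i-1}$, let $\Omega'$ be the union of the balls $(2-i/\nu)B_b$ with $b\in\mathcal A_1\cup\dots\cup\mathcal A_{i-1}$. Fix $a\in\mathcal A_i$. On $\Omega_{i-1}\cap4B_a$ the maps $\varphi_{i-1}$ and $\phi_a$ differ by $O(\eta r(a))$. Hence $h=\phi_a^{-1}\varphi_{i-1}$ is defined there. It is uniformly bi-Lipschitz, preserves $\pi$, and has displacement $O(\eta r(a))$. Its domain contains the $r(a)/(40\nu)$-neighborhood of $A=\Omega'\cap3B_a$.

Apply Theorem \ref{thm_extension} in the chart $\kappa_a$, dilated by $40\nu L/r(a)$. We obtain a uniformly bi-Lipschitz embedding $H_a\colon3B_a\to4B_a$ which preserves $\pi$, equals $h$ on $A$, and has displacement $O(\eta r(a))$. Define
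$$\varphi_i=\varphi_{i-1}\ \text{ on }\Omega',\qquad \varphi_i=\phi_aH_a\ \text{ on }\Omega_i\cap3B_a\quad(a\in\mathcal A_i).$$
The definitions agree on overlaps. The map $\varphi_i$ is compatible, and $\|\varphi_i-\psi\|=O(\eta r)$.

The bi-Lipschitz estimate for $x,y\in\Omega_i$ is clear if both points lie in $\Omega'$, or both lie in one ball $3B_a$ with $a\in\mathcal A_i$. Otherwise we may assume that $x\in2B_a$ and $y\notin3B_a$ for such an $a$. Then $r(x)+r(y)\le45\|x-y\|$. By (i) and $\|\varphi_i-\psi\|=O(\eta r)$, the estimate holds with constant $2L$ if $\eta$ is small. This completes the induction.

Finally, let $\varphi=\varphi_\nu$ on $U\setminus Z$ and $\varphi=\psi$ on $U\cap Z$. If $x\in Z$, then $r(x)+r(y)\le\|x-y\|$ for every $y$, so the last argument applies again. Thus $\varphi$ is a bi-Lipschitz embedding fixing $0$, and it is open by invariance of domain. We have $\|\varphi-\psi\|\le r$ as soon as $L_\nu\eta\le1$.
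\end{proof}

\section{The splitting lemma for function germs}\label{sec5}

We now prove the first main result. In this section functions are of class $C^2$ if $\K=\R$, and holomorphic if $\K=\C$.

\begin{thm}\label{thm_A}
Let $f,g\colon(\K^n,0)\to(\K,0)$ have zero $2$-jets, and let $Q,Q'$ be nondegenerate quadratic forms on $\K^m$. Put $F(x,z)=f(x)+Q(z)$ and $G(x,z)=g(x)+Q'(z)$. Suppose that
$$G\circ\Phi=\lambda\circ F$$
for germs of $L$-bi-Lipschitz homeomorphisms $\Phi$ of $(\K^{n+m},0)$ and $\lambda$ of $(\K,0)$. Then
$$g\circ\varphi=\lambda\circ f$$
for a germ of bi-Lipschitz homeomorphism $\varphi$ of $(\K^n,0)$, whose bi-Lipschitz constant depends only on $n$ and $L$.
\end{thm}

\begin{proof}
Since $\|\nabla F(p)\|=\limsup_{q\to p}|F(q)-F(p)|/\|q-p\|$, we have the well-known estimate $\|\nabla G\|\circ\Phi\asymp\|\nabla F\|$. Write $\Phi(x,0)=(\psi(x),w(x))$. Then $\|w\|+\delta_g\circ\psi\lesssim\delta_f$. Hence, for some $C$,
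\begin{gather}
L^{-1}\|x-y\|-C(\delta_f(x)+\delta_f(y))\le\|\psi(x)-\psi(y)\|\le L\|x-y\|,\label{eq_coarse}\\
|g\circ\psi-\lambda\circ f|=|Q'(w)|\le C\delta_f^2.\label{eq_values}
\end{gather}
The point $(x',z')=\Phi^{-1}(\psi(x),0)$ satisfies $\|x'-x\|\lesssim\delta_f(x)$. Since the Hessian of $f$ is $o(1)$, we get $\delta_f(x)\asymp\delta_f(x')\le\|\nabla F(x',z')\|\asymp\delta_g(\psi(x))$. Thus
\begin{equation}\label{eq_grad}
\delta_g\circ\psi\asymp\delta_f .
\end{equation}

We apply Theorem \ref{thm_straightening} in case (F), with $\R^k=\K$ and
$$\pi=\lambda\circ f,\qquad\pi'=g,\qquad r=R\,\delta_f,$$
where $R$ is a large constant. Let $\eta$ be the number given by that theorem for the constant $2L^3$. For each fixed $R$, the function $r$ is $1$-Lipschitz near $0$. By \eqref{eq_values}, $\psi$ is compatible on $Z$. By \eqref{eq_coarse}, condition (i) holds if $R\ge C/\eta$. For (ii), take
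\begin{equation}\label{eq_chart}
\kappa_a(x)=\big(f(x)/\delta_f(a),\ \mathrm{pr}_a(x)\big),
\end{equation}
where $\mathrm{pr}_a$ is the orthogonal projection onto $\ker df(a)\cong\K^{n-1}$. The differential of $\kappa_a$ is an isometry at $a$ and varies by $R\cdot o(1)$ on $5B_a$. So $\kappa_a$ is $2$-bi-Lipschitz for $a$ near $0$.

\textbf{Claim.} For all sufficiently large $R$, condition (iii) holds near $0$.

Otherwise there are $R_j\to\infty$ such that, for each $j$, the condition fails at points arbitrarily close to $0$. Choose such a point $a_j$, and put $b_j=\psi(a_j)$, $\delta_j=\delta_f(a_j)$ and $r_j=R_j\delta_j$. We take $a_j$ so close to $0$ that $\|a_j\|+jr_j\to0$, and that the Hessians of $f$ on $B(a_j,jr_j)$ and of $g$ on $B(b_j,jr_j)$ are $o(1/R_j)$. Define
\begin{align*}
\psi_j(u)&=\frac{\psi(a_j+r_ju)-b_j}{r_j},& f_j(u)&=\frac{f(a_j+r_ju)-f(a_j)}{r_j\delta_j},\\
\lambda_j(s)&=\frac{\lambda(f(a_j)+r_j\delta_js)-\lambda(f(a_j))}{r_j\delta_j},& g_j(u)&=\frac{g(b_j+r_ju)-\lambda(f(a_j))}{r_j\delta_j}.
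\end{align*}
All limits below are taken on compact sets, along a subsequence. The Hessians of $f_j$ and $g_j$ tend to zero. By \eqref{eq_values} and \eqref{eq_grad}, $f_j\to\ell$ and $g_j\to\ell'$ in the $C^1$ sense, where $\ell,\ell'$ are nonzero linear forms. After rescaling, the errors in \eqref{eq_coarse} and \eqref{eq_values} are $O(1/R_j)$. By the Arzel\`a--Ascoli theorem, $\psi_j$ and $\lambda_j$ converge to $L$-bi-Lipschitz homeomorphisms $\psi_\infty$ of $\K^n$ and $\lambda_\infty$ of $\K$, and
$$\ell'\circ\psi_\infty=\lambda_\infty\circ\ell .$$

Choose a vector $e$ with $\ell(e)=1$, and put $\alpha_j(u)=u+(f_j(u)-\ell(u))e$. Then $\ell\alpha_j=f_j$, and $\alpha_j\to\id$ in the $C^1$ sense. In the same way we find $\beta_j\to\id$ with $\ell'\beta_j=g_j$. Use $\ell'$ and the orthogonal projection onto $\ker\ell'$ as coordinates, and let $\gamma_j$ be $(\lambda_j\lambda_\infty^{-1})\times\id$ in these coordinates. It is $L^2$-bi-Lipschitz and tends to $\id$. For large $j$, the map
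$$\phi_j=\beta_j^{-1}\gamma_j\psi_\infty\alpha_j$$
is defined and $2L^3$-bi-Lipschitz on the unit ball. There it satisfies $g_j\phi_j=\lambda_jf_j$ and $\|\phi_j-\psi_j\|\to0$. Undoing the rescaling gives a map as required in (iii) at $a_j$. This contradiction proves the claim.

Theorem \ref{thm_straightening} now gives $\varphi$.
\end{proof}

From now on $\K=\C$ and $Q(z)=z_1^2+\dots+z_m^2$, with $m\ge1$. The next corollary answers \cite[Question 7.3]{NRT2}.

\begin{cor}\label{cor_A}
Let $f,g\in\m_n^2$. Then $f+Q\sim_{\Lip}g+Q$ if and only if $f\sim_{\Lip}g$.
\end{cor}

\begin{proof}
Suppose that $f+Q\sim_{\Lip}g+Q$. Then the coranks agree, as shown in \cite{NRT1}: a limit of rescalings of the equivalence is an equivalence of the quadratic parts, and it matches their kernels. By Theorem \ref{thm_A}, the residual parts of $f$ and $g$ are bi-Lipschitz right equivalent. Hence so are $f$ and $g$. The converse is obvious.
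\end{proof}

\begin{cor}
If $f\in\m_n^2$ has an isolated singularity, then $\Lmod(f+Q)=\Lmod(f)$.
\end{cor}

\begin{proof}
By Corollary \ref{cor_A}, adding $Q$ to pairwise inequivalent jets gives pairwise inequivalent jets. So $\Lmod(f+Q)\ge\Lmod(f)$.

For the reverse inequality we may ignore nonsingular jets, which form one class. For a singular $k$-jet $F'$ near $j^k(f+Q)$, solve $\partial F'/\partial z=0$ by $z=z(x)$, and put $\mathrm{res}(F')=j^k(F'(x,z(x)))$. The map $\mathrm{res}$ is continuous and semialgebraic, and it sends $j^k(f+Q)$ to $j^kf$. By the Morse lemma with parameters and finite determinacy, $F'$ is analytically equivalent to $\mathrm{res}(F')+Q$. On a semialgebraic set of pairwise inequivalent jets, $\mathrm{res}$ is therefore injective and has pairwise inequivalent values. It remains to note that injective semialgebraic maps preserve dimension.
\end{proof}

\section{Classification of hypersurface double points}\label{sec6}

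The second main result is as follows.

\begin{thm}\label{thm_B}
Let $f,g\in\m_n^3$ be nonzero. Put $F=f+Q$, $G=g+Q$, $X=V(F)$ and $Y=V(G)$. Consider the conditions:
\begin{enumerate}
\item $F$ and $G$ are bi-Lipschitz contact equivalent;
\item $X$ and $Y$ are ambient bi-Lipschitz equivalent;
\item $X$ and $Y$ are outer bi-Lipschitz equivalent;
\item $f$ and $g$ are bi-Lipschitz contact equivalent.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $m=1$, then $(3)\Leftrightarrow(4)$. If $f$ has an isolated singularity, or if $V(f)$ is irreducible, then all four conditions are equivalent.
\end{thm}

We keep this notation throughout the section.

\subsection{From the hypersurface to the residual part}

\begin{lem}\label{lem_outer}
If $\Phi\colon(X,0)\to(Y,0)$ is an outer bi-Lipschitz homeomorphism, then $\|\nabla G\|\circ\Phi\asymp\|\nabla F\|$ on $X$.
\end{lem}

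\begin{proof}
Since $f\ne0$, the points where $\nabla F\neq0$ are dense in $X$. By symmetry, it suffices to exclude a sequence of such points $p_j\to0$ with $s_j/s_j'\to0$, where $s_j=\|\nabla F(p_j)\|$ and $s_j'=\|\nabla G(\Phi(p_j))\|$. Write $u=(u',u'')\in\C^n\times\C^m$. Along a subsequence,
$$\frac{F(p_j+s_ju)}{s_j^2}\to\ell(u)+Q(u''),\qquad\frac{G(\Phi(p_j)+s_ju)}{s_js_j'}\to\ell'(u)$$
on compact sets, with nonzero linear forms $\ell,\ell'$. By Hurwitz's theorem the zero sets converge as well. Extend $\Phi$ and $\Phi^{-1}$ to Lipschitz maps of the ambient space, and take limits of their rescalings. We obtain a bi-Lipschitz homeomorphism from $\{\ell+Q=0\}$ onto the hyperplane $\{\ell'=0\}$. By Theorem \ref{thm_FS} the first set is also a hyperplane, so the quadratic polynomial $\ell+Q$ is a square. This is impossible, since it vanishes at $0$ with nonzero differential.
\end{proof}

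\begin{prop}\label{prop_34}
Condition (3) implies condition (4).
\end{prop}

\begin{proof}
Let $\Phi\colon X\to Y$ be $L$-bi-Lipschitz. Put $\sigma_f(x)=(x,\sqrt{-f(x)},0,\dots,0)\in X$, with an arbitrary choice of root at each point, and define $\sigma_g$ in the same way. Then $\|\nabla F(\sigma_f(x))\|=\rho_f(x)$. For every $(x,z)\in X$ we have $\|z\|^2\ge|f(x)|$, and hence $\|\nabla F(x,z)\|\ge\rho_f(x)$.

Write $\Phi(\sigma_f(x))=(\psi(x),w(x))$. By Lemma \ref{lem_outer}, $\|w\|+\rho_g\circ\psi\lesssim\rho_f$. Therefore
\begin{equation}\label{eq_coarse2}
L^{-1}\|x-y\|-C(\rho_f(x)+\rho_f(y))\le\|\psi(x)-\psi(y)\|\le L\|x-y\|+C(\rho_f(x)+\rho_f(y)).
\end{equation}
The point $(x',z')=\Phi^{-1}(\sigma_g(\psi(x)))$ satisfies $\|x'-x\|\lesssim\rho_f(x)$. By Lemmas \ref{lem_scales}(a) and \ref{lem_outer}, $\rho_f(x)\asymp\rho_f(x')\le\|\nabla F(x',z')\|\asymp\rho_g(\psi(x))$. Thus
\begin{equation}\label{eq_rho}
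\rho_g\circ\psi\asymp\rho_f .
\end{equation}

We apply Theorem \ref{thm_straightening} in case (P), with $\R^k=\C$ and with the constant $2L$. Let $\pi$ and $\pi'$ be the indicator functions of $V(f)$ and $V(g)$. For a large constant $R$, put
$$r=(R^2|f|+R^4\delta_f^2)^{1/2}.$$
Then $R\rho_f/2\le r\le R^2\rho_f$. Also $\|\nabla r\|\le\frac12+R^2o(1)$, so $r$ is $1$-Lipschitz near $0$. By \eqref{eq_rho}, $\psi$ is compatible on $Z$. By \eqref{eq_coarse2}, condition (i) holds for large $R$.

If $r(a)\le2R^2\delta_f(a)$, the chart \eqref{eq_chart} satisfies (ii). Otherwise $R^2|f(a)|>\frac34r(a)^2$, while $R^2|f-f(a)|\le(\frac18+o(1))r(a)^2$ on $5B_a$. Then $f$ has no zero in $5B_a$, and we take for $\kappa_a$ a translation moving this ball off $P$.

Suppose that (iii) fails arbitrarily close to $0$ for a sequence $R_j\to\infty$. Choose $a_j$, $b_j=\psi(a_j)$ and $r_j=r(a_j)$ as in the proof of Theorem \ref{thm_A}, now with Hessians $o(1/R_j^2)$. Define $\psi_j$ as before, and put
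$$f_j(u)=R_j^2r_j^{-2}f(a_j+r_ju),\qquad g_j(u)=R_j^2r_j^{-2}g(b_j+r_ju).$$
On compact sets the rescaled errors in \eqref{eq_coarse2} are $O(1/R_j)$. The diagonal argument of Arzel\`a--Ascoli therefore gives a subsequence of $\psi_j$ converging locally uniformly to an $L$-bi-Lipschitz homeomorphism $\psi_\infty$ of $\C^n$. The Hessians of $f_j$ and $g_j$ tend to zero, and $|f_j(0)|+\|\nabla f_j(0)\|^2=1$. So we may assume that $f_j$ tends to a nonzero affine function $\ell$. After rescaling, \eqref{eq_rho} reads
$$\big(4|g_j|+R_j^{-2}\|\nabla g_j\|^2\big)\circ\psi_j\asymp4|f_j|+R_j^{-2}\|\nabla f_j\|^2,$$
with constants independent of $j$. Evaluate this at finitely many points whose images under $\psi_\infty$ affinely span $\C^n$. It follows that the affine parts of the $g_j$ are bounded. Hence we may assume that $g_j$ tends to an affine function $\ell'$, and then $|\ell'\circ\psi_\infty|\asymp|\ell|$.

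If $\ell$ is constant, then $\ell'$ is a nonzero constant, and we put $\phi_j=\psi_\infty$. Otherwise both are nonconstant, and we put $\phi_j=\beta_j^{-1}\psi_\infty\alpha_j$, where $\alpha_j,\beta_j\to\id$ satisfy $\ell\alpha_j=f_j$ and $\ell'\beta_j=g_j$ as before. In both cases, for large $j$, the map $\phi_j$ is $2L$-bi-Lipschitz on the unit ball, the functions $g_j\phi_j$ and $f_j$ have the same zeros there, and $\|\phi_j-\psi_j\|\to0$. This contradicts the choice of $a_j$.

So for some fixed $R$ we obtain a bi-Lipschitz germ $\varphi$ with $\varphi(V(f))=V(g)$ and $\|\varphi-\psi\|\lesssim\rho_f$. Then $d_g\circ\varphi\asymp d_f$. By \eqref{eq_rho} and Lemma \ref{lem_scales}(a), also $\rho_g\circ\varphi\asymp\rho_f$. Lemma \ref{lem_scales}(c) now gives $|g\circ\varphi|\asymp|f|$.
\end{proof}

\subsection{From the residual part to the hypersurface}

Suppose that $g\circ\varphi=uf$, where $\varphi$ is bi-Lipschitz and $|u|\asymp1$. The function $u$ is continuous off $V(f)$ but need not extend across it. The obvious lift $(x,z)\mapsto(\varphi(x),\sqrt u\,z)$ is therefore not Lipschitz in general. We first change the shape of $X$ near $V(f)\times\{0\}$.

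Write $z=s\zeta$, with $s=\|z\|$ and $\zeta\in S^{2m-1}$, and put
$$c_f(x,s)=\frac{-f(x)}{s\max(s,\delta_f(x))},\qquad X^*=\{(x,s\zeta):s>0,\ Q(\zeta)=c_f(x,s)\}\cup(V(f)\times\{0\}).$$
Define $c_g$ and $Y^*$ in the same way.

\begin{lem}\label{lem_model}
The germs $X$ and $X^*$ are ambient bi-Lipschitz equivalent.
\end{lem}

\begin{proof}
Write $\delta=\delta_f$, and put $e(x,z)=\|z\|^{-1}Q(z)\max(\delta(x)-\|z\|,0)$, with $e(x,0)=0$. Then $X^*=\{F+e=0\}$, and
$$|e|\le\delta^2/4,\qquad\|d_xe\|=o(1)\delta,\qquad\|d_ze\|\lesssim\delta.$$
Where $\delta>0$, let $\nu(x)$ be the unit vector with $df(x)\nu=\delta$. It satisfies $\|d\nu\|=o(1)/\delta$. On the disc $|\tau|\le\delta$, the derivative of $\tau\mapsto f(x+\tau\nu)$ is $\delta(1+o(1))$. Hence the equation
$$f(x+\tau\nu)=f(x)+e(x,z)$$
has a unique solution $\tau(x,z)$ in this disc, and $\tau$ is locally Lipschitz. Differentiating gives
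$$\big(df(x+\tau\nu)\nu\big)\,d\tau=de+\big(df(x)-df(x+\tau\nu)\big)dx-\tau\,df(x+\tau\nu)\,d\nu .$$
It follows that $\|d_x(\tau\nu)\|=o(1)$ and $\|d_z(\tau\nu)\|\lesssim1$. Moreover, $\tau\nu$ extends continuously by zero where $\delta=0$. So $\Xi(x,z)=(x+\tau\nu,z)$ is a germ of bi-Lipschitz homeomorphism, and $F\circ\Xi=F+e$.
\end{proof}

\begin{prop}\label{prop_lift}
Let $g\circ\varphi=uf$ as above.
\begin{enumerate}[(a)]
\item If $m=1$ and $u$ has a continuous square root off $V(f)$, then (3) holds.
\item If $u$ has a continuous logarithm off $V(f)$, then (2) holds.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem_model} we may work with $X^*$ and $Y^*$. Put $\omega=\omega_f$ and $\omega'=\omega_g\circ\varphi$. By Lemma \ref{lem_scales}(b), these functions are Lipschitz and comparable. Off $V(f)$ we have
\begin{equation}\label{eq_logu}
\|d\log u\|\lesssim\frac{\delta_f}{|f|}+\frac{\delta_g}{|g|}\circ\varphi\lesssim\frac1\omega .
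\end{equation}
For $x\notin V(f)$ we have $|c_f(x,\omega(x))|=1$, and $\log|c_f|$ has slope $-1$ or $-2$ as a function of $\log s$. For $s\ge\omega$, direct computation gives
\begin{equation}\label{eq_c}
|c_f|\le\omega/s,\qquad\|d_x\log c_f\|\lesssim1/\omega,\qquad\|dc_f\|\lesssim1/s .
\end{equation}
The same statements hold for $c_g(\varphi(x),s)$, with $\omega'$ in place of $\omega$.

(a) When $m=1$ we have $|z|=\omega(x)$ on $X^*$. Put $b=(\omega'/\omega)\sqrt{u/|u|}$ off $V(f)$, and $b=1$ on $V(f)$. The map $(x,z)\mapsto(\varphi(x),b(x)z)$ is a bijection from $X^*$ onto $Y^*$. Take two points $(x,z),(x',z')\in X^*$ with $\omega(x')\le\omega(x)$. If $\|x-x'\|\ge\omega(x)/4$, then $|b(x)z-b(x')z'|\lesssim\omega(x)\lesssim\|x-x'\|$. Otherwise $\|db\|\lesssim1/\omega(x)$ on the segment from $x$ to $x'$, by \eqref{eq_logu}, and so $|b(x)z-b(x')z'|\lesssim|z-z'|+\|x-x'\|$. Thus the map is Lipschitz. Its inverse has the same form.

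(b) Write $u=|u|e^{i\theta}$ with $\theta$ continuous off $V(f)$. We construct a map of the form
\begin{equation}\label{eq_lift}
(x,s\zeta)\longmapsto\big(\varphi(x),\,S(x,s)A_{x,s}(\zeta)\big).
\end{equation}

\emph{The radial part.} For $x\notin V(f)$, define $S=S(x,s)$ by
$$\begin{cases}
S=s\omega'/\omega&\text{if }s\le\omega,\\
|c_g(\varphi(x),S)|=|c_f(x,s)|&\text{if }\omega\le s\le2\omega,\\
S=S(x,2\omega)+s-2\omega&\text{if }s\ge2\omega.
\end{cases}$$
In the middle range, $\omega'\le S\le4\omega'$ and $\frac12\le\partial\log S/\partial\log s\le2$. There $\|d_x\log S\|\lesssim1/\omega$, by \eqref{eq_c}. Hence in all three ranges $S\asymp s$, $\partial S/\partial s\asymp1$, $\|d_xS\|\lesssim1$ and $|S-s|\lesssim\omega$. We set $S=s$ for $x\in V(f)$. Then $(x,s\zeta)\mapsto(\varphi(x),S\zeta)$ is bi-Lipschitz.

Put $c=c_f$ and $\tilde c(x,s)=c_g(\varphi(x),S(x,s))$. For $s<\omega$ both have modulus greater than $1$. For $\omega\le s\le2\omega$ we have $\tilde c=e^{i\theta}c$. For $s\ge2\omega$ both have modulus at most $1/2$, and their derivatives are $O(1/s)$.

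\emph{Smoothing the argument.} The mean value of $\|d\theta\|$ on any ball of radius $\varrho$ near $0$ is $O(1/\varrho)$. To see this, choose linear coordinates in which $f$ is regular in each variable. By Weierstrass preparation, on each line parallel to the $x_i$-axis we have $|f^{-1}\partial f/\partial x_i|\lesssim1+\sum_\xi|x_i-\xi|^{-1}$, with a bounded number of roots $\xi$. The integral of $|x_i-\xi|^{-1}$ over a disc of radius $\varrho$ is at most $2\pi\varrho$. Fubini's theorem gives the required bound for $\delta_f/|f|$. The same bound holds for $\delta_g/|g|$, and we conclude by \eqref{eq_logu} and a bi-Lipschitz change of variables. Since almost every real line in a coordinate direction misses $V(f)$, it also follows that $\theta$ belongs to the Sobolev space $W^{1,1}$ near $0$.

Let $\chi$ be a smooth probability density supported in the unit ball of $\C^n$. For $s>0$ put
$$\Theta(x,s)=\int\theta(x+\varrho v)\chi(v)\,dv,\qquad\varrho=\max(s-2\omega(x),0).$$
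This function is locally Lipschitz, and it equals $\theta$ for $s\le2\omega$. It satisfies $\|d\Theta\|\lesssim1/s$. Indeed, if $\varrho\le\omega/4$, then $s\le3\omega$ and we use \eqref{eq_logu}. Otherwise $s\le9\varrho$ and we use the bound on mean values.

\emph{The angular part.} For $m\ge2$, the map $Q\colon S^{2m-1}\to\C$ is a proper submersion over the open unit disc, because its critical points are the complex multiples of real vectors, where $|Q|=1$. It is therefore a trivial fibration over this disc. Lifting compactly supported diffeomorphisms of the disc, we obtain diffeomorphisms $D_{a,b}$ of the sphere which depend smoothly on $a,b$ for $|a|,|b|\le1/2$, and satisfy
$$D_{a,a}=\id,\qquad D_{a,b}(\{Q=a\})=\{Q=b\}.$$
For $m=1$ these fibers are empty and we take $D_{a,b}=\id$. Define
$$A_{x,s}(\zeta)=\begin{cases}e^{i\theta/2}\zeta&\text{if }s\le2\omega,\\ D_{e^{i\Theta}c,\,\tilde c}\,(e^{i\Theta/2}\zeta)&\text{if }s\ge2\omega.\end{cases}$$
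The formulas agree for $s=2\omega$. These diffeomorphisms and their inverses have bounded derivatives in $\zeta$, and derivatives $O(1/s)$ in $(x,s)$. Hence $(x,s\zeta)\mapsto(x,sA_{x,s}(\zeta))$, extended by the identity on $\{z=0\}$, is bi-Lipschitz. So is the map \eqref{eq_lift}. By construction, $Q(\zeta)=c$ if and only if $Q(A_{x,s}(\zeta))=\tilde c$. Thus \eqref{eq_lift} maps $X^*$ onto $Y^*$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are obvious, and $(3)\Rightarrow(4)$ is Proposition \ref{prop_34}.

For $(2)\Rightarrow(1)$, put $d=\dist(\cdot,X)$. We claim that
\begin{equation}\label{eq_size}
|F|\asymp d\,(\|\nabla F\|+d).
\end{equation}
The upper bound is Taylor's formula. Suppose that the lower bound fails along $p_j\to0$, and put $d_j=d(p_j)$. The functions $F(p_j+d_ju)/\big(d_j(\|\nabla F(p_j)\|+d_j)\big)$ have no zeros in the unit ball. A subsequence converges to a nonzero polynomial vanishing at $0$, which contradicts Hurwitz's theorem. This proves \eqref{eq_size}. Now $\|\nabla F(p)\|+d(p)\asymp\|\nabla F(p')\|+d(p)$ for any $p'\in X$ with $\|p-p'\|\lesssim d(p)$. By Lemma \ref{lem_outer}, an ambient equivalence therefore preserves the right side of \eqref{eq_size} up to a bounded factor. This gives (1).

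Now assume (4), and write $g\circ\varphi=uf$. The first homology of the complement of $V(f)$ in a small ball is generated by one meridian for each irreducible component. Since $\varphi$ preserves Hausdorff dimension, each component contains a smooth point of the set $V(f)$ whose image is a smooth point of $V(g)$. Near these points, $f$ and $g$ are units times $t^a$ and $t'^b$, where $t$ and $t'$ are local coordinates. As $|t'\circ\varphi|\asymp|t|$, we have $a=b$. Moreover, $\varphi$ maps the class of a meridian to that of a meridian, up to sign. So the winding number of $u$ along the meridian is $0$ or $-2a$.

\textbf{Case 1: $m=1$.} All the winding numbers are even, so $u$ has a continuous square root. Proposition \ref{prop_lift}(a) gives (3).

\textbf{Case 2: $V(f)$ is irreducible.} If the winding number is $-2a$, replace $g(x)$ by $\overline{g(\bar x)}$ and $\varphi$ by $\bar\varphi$. This replaces $Y$ by its complex conjugate and makes the winding number zero. Then $u$ has a continuous logarithm, and Proposition \ref{prop_lift}(b) gives (2).

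\textbf{Case 3: $f$ has an isolated singularity.} If $n\ne2$, then $V(f)$ is irreducible. Let $n=2$. Then $f$ and $g$ define reduced plane curves of the same embedded topological type. By the classical theory of equisingularity \cite{Za}, they are joined by a finite chain of equisingular families. In generic linear coordinates such a family $f_t$ is a unit times $\prod_i(y-\xi_i(x,t))$, where the $\xi_i$ are Puiseux series in $x$ of order at least $1$, analytic in $t$, and each $\xi_i-\xi_j$ is a power of $x$ times a unit. The derivatives $\partial\xi_i/\partial t$ then define a Lipschitz function on the surface $\{f_t=0\}$ (Pham--Teissier \cite{PhT}). Extend it to a Lipschitz function $v(x,y,t)$. We have
$$|(\partial_t+v\partial_y)(y-\xi_i)|=|v(x,y,t)-v(x,\xi_i,t)|\lesssim|y-\xi_i|,$$
so $(\partial_t+v\partial_y)f_t/f_t$ is bounded. The flow of $\partial_t+v\partial_y$ thus gives bi-Lipschitz contact equivalences. Integrating this bounded function along the flow gives a continuous logarithm of their factors $u$. Proposition \ref{prop_lift}(b) again gives (2).
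\end{proof}

\begin{cor}
Let $F,G\in\m_N^2\setminus\m_N^3$ have isolated singularities. If $V(F)$ and $V(G)$ are outer bi-Lipschitz equivalent, then they are ambient bi-Lipschitz equivalent, and $F$ and $G$ are bi-Lipschitz contact equivalent. In particular, the hypersurfaces have the same embedded topological type.
\end{cor}

\begin{proof}
By \cite{Sa}, the tangent cones are bi-Lipschitz homeomorphic, and such a homeomorphism matches their singular loci. If the quadratic part of $F$ has rank $m$, the singular locus of its reduced tangent cone is empty for $m=1$, and has dimension $N-m$ for $m\geq2$. So $F$ and $G$ have the same corank. If it is zero, the Morse lemma applies. Otherwise we apply Theorem \ref{thm_B}.
\end{proof}

\section{Final remarks and open questions}\label{sec7}

The constructions in Section \ref{sec3} use infinite repetition, so the homeomorphism in Theorem \ref{thm_A} need not be subanalytic even when $\Phi$ is.

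\begin{question}
Does Corollary \ref{cor_A} hold for subanalytic bi-Lipschitz right equivalence?
\end{question}

Our proof uses the fact that the Hessian of $f$ is negligible compared with that of $Q$. There is no such separation of scales for a general Thom--Sebastiani sum.

\begin{question}
Let $f$, $g$ and $h$ have isolated singularities. Does $f(x)+h(z)\sim_{\Lip}g(x)+h(z)$ imply $f\sim_{\Lip}g$?
\end{question}

When $V(f)$ is reducible and the singularity is not isolated, a contact equivalence may reverse the meridians of some components and preserve those of others. Proposition \ref{prop_lift}(b) does not cover this situation.

\begin{question}
Does condition (2) of Theorem \ref{thm_B} imply the existence of a contact equivalence between $f$ and $g$ which acts on all meridians with the same sign?
\end{question}

\end{document}
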